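\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\NSym}{\mathsf{NSym}}
\newcommand{\QSym}{\mathsf{QSym}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}

\begin{document}

\title{The structure of the algebra of $q$-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebra $\Sym_q$ of $q$-symmetric functions, over any field, for every $q$ that is not a root of unity. It is freely generated by the $h_n$ with $n$ outside an explicit finite set, and the radical of the Thibon--Ung form is generated by one explicit primitive element for each $n$ in this set. We factor the Gram determinant in all degrees. We show that infinitely many degenerate values of $q$ are not roots of unity, and that they accumulate exactly on the unit circle. At roots of unity the radical is never finitely generated, and $\Sym_q$ grows exponentially unless $q=\pm1$.
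\end{abstract}

\maketitle

\section{Introduction}

The Hopf algebra $\Sym$ of symmetric functions lies between two larger Hopf algebras that are dual to each other: the noncommutative symmetric functions $\NSym$ \cite{GKL} and the quasisymmetric functions $\QSym$ \cite{Ge,MR}. It is the image of the natural map $\NSym\to\QSym$. Equivalently, it is the quotient of $\NSym$ by the radical of a bilinear form, which descends to the Hall inner product.

Thibon and Ung \cite{TU} deformed this picture by letting the variables $q$-commute. One obtains a map $\phi:\NSym\to\QSym_q$, a bilinear form with radical $\Ker\phi$, and the algebra $\Sym_q=\operatorname{Im}\phi$. For generic $q$ the map $\phi$ is bijective. We call $q$ \textit{degenerate} if it is not. The degenerate value $q=-1$ gives the odd symmetric functions of Ellis and Khovanov \cite{EK}, which have their own Schur functions and nilHecke algebra \cite{EKL,Li}. It is therefore natural to ask which $q$ are degenerate and what $\Sym_q$ is at these values.

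Little has been known about this problem. The degenerate values through degree $7$ are plotted in \cite[Figure 1]{TU} and tabulated in \cite[\S5.2]{EK}. They are algebraic units, and some of them are not roots of unity. Ragavender \cite{Rag} found some relations at roots of unity. Li \cite[\S2.3]{Li} points out that the radical is known only for $q=\pm1$, and that it seems to follow no rule at other algebraic integers.

We solve the problem for all $q$ that are not roots of unity. We construct explicit polynomials $g_n\in\mathbb Z[q]$ and explicit primitive elements $P_n\in\NSym_n$. Put $Z(q)=\{n:g_n(q)=0\}$. Then the radical is generated by the $P_n$ with $n\in Z(q)$, and $\Sym_q$ is the free algebra on the $h_n$ with $n\notin Z(q)$ (Theorem \ref{structure}). The set $Z(q)$ is finite, with an effective bound (Theorem \ref{finite}), so the Hilbert series of $\Sym_q$ is rational. The Gram determinant is a product of powers of $q$, of cyclotomic polynomials and of the $g_n$, with explicit exponents (Theorem \ref{det}). The phenomenon seen in the tables persists: for every large $n$, the polynomial $g_n$ has a zero that is not a root of unity, and these zeros accumulate exactly on the unit circle (Theorem \ref{distribution}). The coefficients of $P_n$ turn out to be probabilities in a random graph process. This shows that for real $q$ the form is positive definite if and only if $0<q<1$.

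At roots of unity we do not obtain the Hilbert series, but we show that the odd theory has no analogue of comparable size. If $q$ has order $L\geq3$, then $\Sym_q$ grows exponentially. Its growth rate is less than $2$, the rate of $\QSym_q$, and in characteristic $0$ it tends to $2$ as $L\to\infty$ (Theorem \ref{roots}). Thus $\Sym_q$ has subexponential growth if and only if $q=\pm1$. Moreover, the radical is finitely generated if and only if $q$ is not a root of unity.

Several ingredients come from earlier work. The existence of primitive generators away from roots of unity is an instance of the rigidity theory of Aguiar and Mahajan \cite[Chapter 13]{AM}. For generic $q$ it also appears in Bozec's work on quivers with loops \cite{Bo}. Our contribution here is the formula for these generators and the control of their norms. The determinant of the $q$-symmetrizer goes back to Zagier \cite{Za}, and we use it in the form of \cite{DKKT,HZ}. The passage to subquotients of Nichols algebras in Section 6 is in the spirit of \cite{Kh,AAH}.

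Section 2 recalls the $q$-Hopf algebras involved and the $q$-symmetrizer. In Section 3 we construct the elements $P_n$ and compute their norms. In Section 4 we describe the radical and the Gram determinant. In Section 5 we locate the degenerate values. Section 6 treats roots of unity.

\section{Background on $q$-(quasi)symmetric functions}

\subsection{Compositions}
For a composition $\al=(\al_1,\dots,\al_r)\vDash n$, write $\ell(\al)=r$ and $\des(\al)=\{\al_1,\al_1+\al_2,\dots,n-\al_r\}\subseteq[n-1]$. We write $\al\preceq\be$ if $\des(\al)\subseteq\des(\be)$, and $\al\be$ for concatenation. Put
\[
\cro(\al)=\sum_{i<j}\al_i\al_j,\qquad \ep_\al=(-1)^{\ell(\al)-1}q^{\cro(\al)}.
\]
The statistic $\cro$ increases strictly under proper refinement, from $\cro((n))=0$ to $\cro((1^n))=\binom n2$. Also
\begin{equation}\label{crbound}
\cro(\al)=\tfrac12\sum_i\al_i(n-\al_i)\geq\tfrac12\,n\,(n-\max\al).
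\end{equation}
Define integers $b_j$ by
\[
\sum_{j\geq0}b_jt^j=\Big(\frac{1-t}{1-2t}\Big)^2=1+2t+5t^2+12t^3+28t^4+\cdots .
\]
Then $b_{n-m}$ is the total number of parts equal to $m$ in all compositions of $n$.

\subsection{The forgetful map and the bilinear form}
Let $k$ be a field and $q\in k^\times$. A \textit{$q$-Hopf algebra} is a connected graded algebra and coalgebra whose coproduct $\Delta$ is multiplicative for the rule
\[
(x\ot y)(x'\ot y')=q^{|y||x'|}xx'\ot yy',
\]
where $|\cdot|$ is the degree. The facts in this subsection can be found in \cite[\S2]{Li} and \cite[\S2.1]{EK}.

The $q$-Hopf algebra $\NSym$ is freely generated by $H_1,H_2,\dots$, with $H_0=1$ and $\Delta(H_n)=\sum_iH_i\ot H_{n-i}$. Its graded dual is $\QSym_q$. The basis dual to $H_\al=H_{\al_1}\cdots H_{\al_r}$ consists of the series
\[
M_\al=\sum_{i_1<\dots<i_r}x_{i_1}^{\al_1}\cdots x_{i_r}^{\al_r},\qquad\text{where } x_ix_j=qx_jx_i\text{ for }i>j .
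\]
The primitive elements of degree $n$ in $\QSym_q$ are the multiples of $M_n=\sum_ix_i^n$.

The \textit{forgetful map} $\phi:\NSym\to\QSym_q$ is the homomorphism of $q$-Hopf algebras with $\phi(H_n)=h_n=\sum_{\al\vDash n}M_\al$. Its image is $\Sym_q$. The form $(x,y)=\langle\phi(x),y\rangle$ on $\NSym$ is symmetric and has radical $\Ker\phi$. It satisfies
\[
(xy,z)=(x\ot y,\Delta z),\qquad (H_\al,H_n)=1\ \text{ for }\al\vDash n.
\]
The \textit{Gram matrix} $G_n=((H_\al,H_\be))_{\al,\be\vDash n}$ has entries in $\mathbb Z[q]$.

Define $E_n$ by $\sum_n(-1)^nE_nt^n=H(t)^{-1}$, where $H(t)=\sum_nH_nt^n$. Thus $E_n=\sum_{\be\vDash n}(-1)^{n-\ell(\be)}H_\be$. Inverting $\Delta H(t)=(H(t)\ot1)(1\ot H(t))$ gives $\Delta(E_n)=\sum_{i+j=n}q^{ij}E_i\ot E_j$. Hence
\[
\psi(H_n)=q^{-\binom n2}E_n
\]
defines an automorphism $\psi$ of the $q$-Hopf algebra $\NSym$. It is called $\psi_1$ in \cite{Li}.

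\subsection{The $q$-symmetrizer}
An \textit{alphabet} is a set $X$ of letters of positive degrees, with finitely many letters in each degree. Let $T(X)$ be the free algebra on $X$, made into a $q$-Hopf algebra by declaring the letters primitive. On words of length $r$, let $\sigma_i$ exchange the letters $x,y$ in positions $i,i+1$ and multiply by $q^{|x||y|}$. These operators satisfy the braid relations. The \textit{$q$-symmetrizer} is $\Sigma=\Sigma_r=\sum_{w\in\mathfrak S_r}\sigma_w$, where $\sigma_w$ is computed from a reduced word of $w$.

Let $y_1,\dots,y_r$ be homogeneous primitive elements of a $q$-Hopf algebra. Let $\bar\Delta_s$ be the iterated coproduct into $s$ tensor factors, followed by the projection onto positive degree in every factor. Then
\begin{equation}\label{iter}
\bar\Delta_r(y_1\cdots y_r)=\Sigma_r(y_1\ot\cdots\ot y_r),\qquad \bar\Delta_s(y_1\cdots y_r)=0\quad(s>r).
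\end{equation}

The \textit{content} of a word is its multiset of letters, and $\cro$ of a content is $\cro$ of its list of degrees. A content is \textit{non-resonant} if $q^{2\cro(\nu)}\neq1$ for every sub-multiset $\nu$ with at least two letters. Put $\rho_r=\sigma_{r-1}\cdots\sigma_1$ and $U_r=1+\sigma_1+\sigma_2\sigma_1+\dots+\rho_r$. The next lemma is known \cite{DKKT,HZ}.

\begin{lemma}\label{symm}
For $r\geq2$,
\begin{equation}\label{factor}
\Sigma_r=U_r(1\ot\Sigma_{r-1}),\qquad (1-\rho_r)U_r=(U_{r-1}\ot1)(1-\rho_r\sigma_1).
\end{equation}
The operator $\Sigma$ is invertible on the span of the words with a given non-resonant content.
\end{lemma}

\begin{proof}
The first identity is a coset decomposition of $\mathfrak S_r$. Since $\rho_r\sigma_i=\sigma_{i-1}\rho_r$ for $i\geq2$, we have $\rho_rU_r=\rho_r+(U_{r-1}\ot1)\rho_r\sigma_1$. Subtracting this from $U_r=\rho_r+U_{r-1}\ot1$ gives the second.

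The operator $\rho_r\sigma_1$ fixes the first letter and rotates the others. On words of content $\nu$, its $(r-1)$st power is the scalar $q^{2\cro(\nu)}$. So $1-\rho_r\sigma_1$ is invertible when this scalar is not $1$. By induction on $r$, first $U_r$ and then $\Sigma_r$ is invertible.
\end{proof}

\section{$q$-power sums and their norms}

Unless stated otherwise, $q$ is an indeterminate in this section. All denominators below are products of factors $1\pm q^j$. The identities therefore hold in any field for any $q\neq0$ that is not a root of unity.

\subsection{The primitive elements}
\begin{definition}
Define rational functions $a_\be$, for $\be\vDash n$, by
\begin{equation}\label{rec}
a_{(n)}=1,\qquad a_\be=\sum_{\al\preceq\be}\ep_\al a_\al .
\end{equation}
This determines them, because $\ep_\be\neq1$ for $\be\neq(n)$. Put
\[
P_n=\sum_{\al\vDash n}(-1)^{\ell(\al)-1}a_\al H_\al,\qquad c_n=(P_n,H_n),\qquad f_n=a_{(1^n)},
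\]
\[
d_n=\prod_{j=1}^{\binom n2}(1-q^{2j}),\qquad g_n=d_nf_n .
\]
\end{definition}

Unwinding the recursion gives the closed formula
\begin{equation}\label{chain}
\ep_\be a_\be=\sum_{(n)=\al^0\prec\al^1\prec\dots\prec\al^s=\be}\ \prod_{i=1}^s\frac{\ep_{\al^i}}{1-\ep_{\al^i}}.
\end{equation}

\begin{proposition}\label{prim}
The element $P_n$ is primitive. Moreover, $(P_n,P_n)=c_n$ and $\phi(P_n)=c_nM_n$.
\end{proposition}

\begin{proof}
Let $z=(-1)^{n-1}q^{\binom n2}$. For $\al\vDash n$ we have
\[
z\,\psi(H_\al)=q^{\cro(\al)}\sum_{\be\succeq\al}(-1)^{\ell(\be)-1}H_\be .
\]
So (\ref{rec}) says exactly that $z\psi(P_n)=P_n$. For $0<i<n$, the component of $\Delta(P_n)$ in $\NSym_i\ot\NSym_{n-i}$ is then fixed by $z\,\psi\ot\psi$. This operator is triangular in the basis $H_\be\ot H_\gamma$, with diagonal entries $\ep_{\be\gamma}\neq1$. Hence the component is zero.

A primitive element is orthogonal to every product of two elements of positive degree. Thus $(P_n,H_\al)=0$ for $\al\neq(n)$, and the other two claims follow.
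\end{proof}

\begin{proposition}\label{norm}
Let $N=\binom n2$. Then
\[
c_n(q)=q^Nf_n(q)=f_n(q^{-1}).
\]
Moreover, $g_n$ is a polynomial in $\mathbb Z[q]$ of degree $N^2$, with $g_n(0)=1$ and $q^{N^2}g_n(q^{-1})=(-1)^Ng_n(q)$. In particular, the complex zeros of $g_n$ are algebraic units, and they are permuted by $q\mapsto q^{-1}$.
\end{proposition}

\begin{proof}
M\"obius inversion of (\ref{rec}) gives
\[
q^{\cro(\be)}a_\be=\sum_{\al\preceq\be}(-1)^{\ell(\al)-1}a_\al .
\]
For $\be=(1^n)$ the right side is $c_n$, so $c_n=q^Nf_n$. The same identity says that the family $q^{\cro(\be)}a_\be$ solves (\ref{rec}) with $q$ replaced by $q^{-1}$. By uniqueness, $q^{\cro(\be)}a_\be(q)=a_\be(q^{-1})$.

Along a chain in (\ref{chain}), the numbers $\cro(\al^i)$ with $i\geq1$ are distinct elements of $[N]$. So each denominator divides $d_n$, and $g_n\in\mathbb Z[q]$. By (\ref{rec}), $f_n(0)=1$. The symmetry of $g_n$ follows from that of $f_n$ and from $d_n(q^{-1})=(-1)^Nq^{-N(N+1)}d_n(q)$.
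\end{proof}

\begin{example}\label{small}
We have $c_1=1$ and
\[
c_2=\frac q{1+q},\qquad c_3=\frac{q^3(1-q^2)}{(1+q^2)(1-q^3)} .
\]
For $n=4$ the recursion gives $a_{13}=a_{31}=1/(1+q^3)$, $a_{22}=1/(1+q^4)$ and
\[
a_{121}=\frac{1-q^3}{(1+q^3)(1-q^5)},\qquad a_{112}=a_{211}=\frac{1-q^7}{(1+q^3)(1+q^4)(1-q^5)}.
\]
Hence, with $\theta(q)=1+2q^2-q^3+2q^4+q^6$,
\[
c_4=\frac{q^6\,\theta(q)}{(1+q^2)(1+q^4)(1-q+q^2)(1+q+q^2+q^3+q^4)} .
\]
\end{example}

\subsection{A probabilistic formula}
Let $0<q<1$. Add each edge $\{i<j\}$ of the complete graph on $[n]$ at a random time $t_{ij}\in\{1,2,\dots\}$. The times are independent, with $\Pr(t_{ij}>s)=q^s$. For $m\in[n-1]$, let
\[
T_m=\min\{t_{ij}:i\leq m<j\}
\]
be the first time at which an edge crosses the gap between $m$ and $m+1$.

\begin{proposition}\label{prob}
We have
\[
a_\al=\Pr\big(T_m\text{ is odd for all }m\in\des(\al)\big),\qquad c_n=\Pr\big(T_1,\dots,T_{n-1}\text{ are even}\big).
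\]
Consequently $c_n(q)>0$ for all real $q>0$ with $q\neq1$.
\end{proposition}

\begin{proof}
Let $p_\al$ be the first probability. Exactly $\cro(\al)$ edges cross some gap in $\des(\al)$. With probability $q^{\cro(\al)}$, none of them appears at time $1$. Given this event, their times minus $1$ have the original distribution. Therefore
\[
\Pr\big(T_m\text{ is even for all }m\in\des(\al)\big)=q^{\cro(\al)}p_\al .
\]
By inclusion--exclusion the $p_\al$ satisfy (\ref{rec}), so $p_\al=a_\al$. Finally, $f_n>0$ on $(0,1)$, because all $t_{ij}$ equal $1$ with positive probability. Now apply Proposition \ref{norm}.
\end{proof}

\section{The radical and the Gram determinant}

\subsection{The radical}
Put $P_\al=P_{\al_1}\cdots P_{\al_r}$ and $c_\al=c_{\al_1}\cdots c_{\al_r}$. The $P_\al$ form a basis of $\NSym$, unitriangular with respect to the $H_\al$. We regard compositions as words in the alphabet with one letter in each degree.

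\begin{lemma}\label{block}
If $q$ is not a root of unity, then $(P_\al,P_\be)$ is $c_\al$ times the coefficient of $\al$ in $\Sigma(\be)$.
\end{lemma}

\begin{proof}
Let $r=\ell(\al)$. We pair $P_{\al_1}\ot\cdots\ot P_{\al_r}$ with the iterated coproduct of $P_\be$. The latter is a sum over the ways of distributing the factors $P_{\be_j}$ among $r$ slots. Each $P_{\al_i}$ is orthogonal to $1$ and to products. So only the terms with exactly one factor in each slot contribute, and the claim follows from (\ref{iter}).
\end{proof}

\begin{theorem}\label{structure}
Let $k$ be any field and let $q\in k^\times$ be not a root of unity. Put $Z(q)=\{n:g_n(q)=0\}$.

\textup{(1)} The radical $\Ker\phi$ is the ideal generated by the $P_n$ with $n\in Z(q)$.

\textup{(2)} The algebra $\Sym_q$ is freely generated by the $M_n$ with $n\notin Z(q)$. It is also freely generated by the $h_n$ with $n\notin Z(q)$.

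\textup{(3)} The Hilbert series of $\Sym_q$ is
\[
\Big(\frac{1-2t}{1-t}+\sum_{n\in Z(q)}t^n\Big)^{-1}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{norm}, $c_n=0$ if and only if $n\in Z(q)$. By Lemma \ref{block}, the Gram matrix of the $P_\al$ is block diagonal, with one block for each content. Each block is a scalar $c_\al$ times a matrix of $\Sigma$, and this matrix is invertible by Lemma \ref{symm}. So the radical is spanned by the $P_\al$ having a part in $Z(q)$. This proves (1).

The quotient is thus free on the $\phi(P_n)=c_nM_n$ with $n\notin Z(q)$, which gives (3) and the first half of (2). Finally, $h_n-\phi(P_n)$ lies in the subalgebra generated by elements of lower degree. So the $h_n$ with $n\notin Z(q)$ generate $\Sym_q$, and they do so freely by (3).
\end{proof}

\subsection{The Gram determinant}
Let $\mathcal N(m)$ be a set of representatives for the compositions of $m$ up to cyclic rotation. Let $s(\be)$ be the largest $s$ such that $\be$ is a concatenation of $s$ equal blocks. Define the following quotient of products of cyclotomic polynomials:
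\[
\kappa_m=\frac{\displaystyle\prod_{i=1}^{m-1}\ \prod_{\be\in\mathcal N(m-i)}\big(1-q^{2\cro((i)\be)/s(\be)}\big)}{\displaystyle\prod_{\al\in\mathcal N(m),\ \al\neq(m)}\big(1-q^{2\cro(\al)/s(\al)}\big)} .
\]

\begin{theorem}\label{det}
For all $n\geq1$,
\[
\det G_n=\prod_{m=1}^n(c_m\kappa_m)^{b_{n-m}}=\prod_{m=1}^n\Big(q^{\binom m2}\,g_m\,\frac{\kappa_m}{d_m}\Big)^{b_{n-m}} .
\]
\end{theorem}

\begin{proof}
Work over $\mathbb Q(q)$. Let $S_n$ and $u_n$ be the determinants of $\Sigma$ and $U$ on the span of all compositions of $n$. Both operators act as $1$ on $(n)$. By Lemma \ref{block},
\[
\det G_n=S_n\prod_{\al\vDash n}c_\al=S_n\prod_mc_m^{b_{n-m}} .
\]

The operators $\rho_r$ and $\rho_r\sigma_1$ permute compositions up to scalars. A cycle whose scalars have product $w$ contributes $1-w$ to the determinant of $1-\rho_r$ or $1-\rho_r\sigma_1$. For $\rho_r$, the cycle through $\al$ has $w=q^{2\cro(\al)/s(\al)}$. For $\rho_r\sigma_1$, the cycle through $(i)\be$ has $w=q^{2\cro((i)\be)/s(\be)}$.

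Now take determinants in (\ref{factor}) over all $r\geq2$. We sort compositions by their first part for $1\ot\Sigma_{r-1}$, and by their last part for $U_{r-1}\ot1$. This gives
\[
S_n=u_n\prod_{j=1}^{n-1}S_j,\qquad u_n=\kappa_n\prod_{j=1}^{n-1}u_j .
\]
Each of these recursions multiplies the generating series of the exponents by $(1-t)/(1-2t)$. Hence $S_n=\prod_m\kappa_m^{b_{n-m}}$.
\end{proof}

\begin{example}
We have $\kappa_1=1$, $\kappa_2=1+q$, $\kappa_3=(1+q^2)(1-q^3)$ and $\kappa_4=(1+q^3)(1-q^5)(1-q^8)$. Example \ref{small} then gives $\det G_1=1$ and
\begin{equation}\label{lowdet}
\det G_2=q,\qquad \det G_3=q^5(1-q^2),\qquad \det G_4=q^{17}(1-q^2)^4\,\theta(q).
\end{equation}
If $\theta(q)=0$ with $q\in\mathbb C$, then $q+q^{-1}$ is a root of $z^3-z-1$. This cubic is irreducible and has nonreal roots, so $q$ is not a root of unity. Here $P_4$ spans the radical in degree $4$.
\end{example}

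\begin{corollary}
Every real $q>0$ other than $1$ is nondegenerate. For real $q\neq0$, the form is positive definite if and only if $0<q<1$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{prob} and Theorem \ref{structure}. For $0\leq q<1$, the matrix of $\Sigma$ is real symmetric and invertible, and it is the identity at $q=0$. So it is positive definite throughout this interval. By Lemma \ref{block} and Proposition \ref{prob}, the form is positive definite for $0<q<1$. The converse follows from (\ref{lowdet}).
\end{proof}

\section{The degenerate values of $q$}

\subsection{Finiteness of $Z(q)$}
\begin{lemma}\label{annulus}
Every complex zero of $g_n$ satisfies $1/49<|q|^n<49$.
\end{lemma}

\begin{proof}
By Proposition \ref{norm}, it suffices to show that $f_n(q)\neq0$ when $|q|^{n/2}\leq1/7$. At most $b_m$ compositions of $n$ have largest part $n-m$. So (\ref{crbound}) gives
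\[
\eta:=\sum_{\al\neq(n)}|\ep_\al|\leq\sum_{m\geq1}b_m7^{-m}=\Big(\frac65\Big)^2-1=\frac{11}{25}.
\]
Let $A=\max_\al|a_\al|$. By (\ref{rec}), $|a_\be-1|\leq\eta A$ for every $\be$. Hence $A\leq1/(1-\eta)$, and $|f_n-1|\leq\eta/(1-\eta)<1$.
\end{proof}

\begin{theorem}\label{finite}
Let $q\in k^\times$ be not a root of unity. Then $Z(q)$ is finite. It is empty unless $k$ has characteristic $0$ and $q$ is an algebraic unit. In that case every $n\in Z(q)$ satisfies
\[
n<\frac{\log49}{\log\|q\|},
\]
where $\|q\|>1$ is the largest modulus of a complex conjugate of $q$.
\end{theorem}

\begin{proof}
In positive characteristic, $q$ is transcendental over the prime field. Since $g_n(0)=1$, we get $g_n(q)\neq0$. In characteristic $0$, a zero $q$ of $g_n$ is an algebraic unit, and all its conjugates are zeros of $g_n$. Kronecker's theorem gives $\|q\|>1$, and Lemma \ref{annulus} gives $\|q\|^n<49$.
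\end{proof}

So for each algebraic $q$ that is not a root of unity, a finite computation determines $\Sym_q$ in all degrees.

\subsection{Zeros that are not roots of unity}
\begin{lemma}\label{noncyc}
For every sufficiently large $n$, the polynomial $g_n$ has a complex zero that is not a root of unity.
\end{lemma}

\begin{proof}
Suppose that all zeros of $g_n$ are roots of unity. Then $f_n=g_n/d_n$ is a quotient of at most $n^4$ factors $1-\zeta q$ with $|\zeta|=1$. So every Taylor coefficient of $\log f_n$ at $q=0$ has modulus at most $n^4$. We shall find a coefficient of order $n^{9/2}$.

\textit{Step 1: a series independent of $n$.} Let $(I,J)$ be a pair of finite sets of positive integers, and put $m=\max I+\max J$, with $\max\emptyset=0$. For $n>2m$, the pair determines the composition $\al\vDash n$ with $\des(\al)=I\cup(n-J)$. Every composition with largest part $n-m$ arises once in this way, and its coarsenings correspond to the pairs of subsets of $I$ and $J$.

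Deleting the largest part of $\al$ leaves a composition $\al'\vDash m$ that does not depend on $n$. We have $\cro(\al)=m(n-1)-d$, where
\[
d=m(m-1)-\cro(\al'),\qquad \binom m2\leq d\leq m(m-1).
\]
Thus $\ep_\al$ is the value of $\ep_{I,J}=(-1)^{|I|+|J|}y^mv^d$ at $y=q^{n-1}$, $v=q^{-1}$. Define $a_{I,J}\in\mathbb Z[[y,v]]$ and $\Phi\in\mathbb Z[[y,v]]$ by $a_{\emptyset,\emptyset}=1$ and
\[
a_{I,J}=\sum_{I'\subseteq I,\ J'\subseteq J}\ep_{I',J'}\,a_{I',J'},\qquad \Phi=\sum_{I,J}\ep_{I,J}\,a_{I,J}.
\]

\textit{Step 2: the coefficients of $\log\Phi$.} The two pairs with $m=1$ have $\ep_{I,J}=-y$ and $a_{I,J}=1/(1+y)$. All pairs with $m\geq2$ have $d\geq1$, and only finitely many pairs have a given $d$. By induction, every $(1+y)a_{I,J}$ lies in $\mathbb Z[y][[v]]$, and hence so does $(1+y)\Phi$.

The pairs with $d=1$ are $(\{1,2\},\emptyset)$, $(\emptyset,\{1,2\})$ and $(\{1\},\{1\})$. They have $\ep_{I,J}=y^2v$. Modulo $v$, their values $(1+y)a_{I,J}$ are $1$, $1$ and $1-y$. Therefore
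\[
(1+y)\Phi=1-y+\sum_{j\geq1}F_j(y)v^j,\qquad F_j\in\mathbb Z[y],\quad F_1=y^2(3-y).
\]
The coefficient of $v^{10}$ in $\log\Phi$ is thus a rational function of $y$ whose only pole is at $y=1$. Since $F_1(1)=2$, its leading term there is $-\frac1{10}2^{10}(1-y)^{-10}$. Consequently
\begin{equation}\label{growthcoef}
[y^Kv^{10}]\log\Phi\sim-\frac{2^{10}}{10!}K^9\qquad(K\to\infty).
\end{equation}

\textit{Step 3: comparison with $f_n$.} Let $K$ be the largest integer with $4K^2<n$. Let $\Phi'$ be the partial sum of $\Phi$ over the pairs with $m\leq2K$. Then $\Phi'\equiv\Phi$ modulo $y^{2K+1}$. Every monomial $y^mv^d$ occurring in $\Phi'$ or in $\log\Phi'$ satisfies $d\leq(2K-1)m$. So the substitution $y=q^{n-1}$, $v=q^{-1}$ in these series is well defined.

We have $f_n=\sum_\al\ep_\al a_\al$ with $a_\al\in\mathbb Z[[q]]$. By (\ref{crbound}), the terms with $n-\max\al>2K$ are divisible by $q^{Kn}$. Hence
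\[
f_n\equiv\Phi'(q^{n-1},q^{-1})\pmod{q^{Kn}} .
\]
A monomial $y^mv^d$ specializes to $q^{K(n-1)-10}$ only if $d=(m-K)(n-1)+10$. For $m<K$ and large $n$ this is negative. For $m>K$ it exceeds $m(n-1)/(K+1)$, which is greater than $(2K-1)m$. So only $y^Kv^{10}$ contributes, and
\[
[q^{K(n-1)-10}]\log f_n=[y^Kv^{10}]\log\Phi .
\]
By (\ref{growthcoef}), the modulus of this coefficient exceeds $n^4$ when $n$ is large.
\end{proof}

\begin{theorem}\label{distribution}
Let $\mathcal D\subset\mathbb C^\times$ be the set of degenerate values that are not roots of unity. Then $\mathcal D$ is an infinite set of algebraic units, stable under $q\mapsto q^{-1}$. Its set of accumulation points is exactly the unit circle.
\end{theorem}

\begin{proof}
By Theorem \ref{structure}, $\mathcal D$ consists of the zeros of the $g_n$ that are not roots of unity. By Proposition \ref{norm} it consists of units and is stable under inversion. By Lemma \ref{annulus} it has no accumulation point off the unit circle.

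For large $n$, choose a zero $\xi_n\in\mathcal D$ of $g_n$, using Lemma \ref{noncyc}. All its conjugates lie in $\mathcal D$, and its logarithmic Weil height is at most $(\log49)/n$ by Lemma \ref{annulus}. Bilu's theorem \cite{Bi} applies to any sequence of nonzero algebraic numbers that are not roots of unity and whose heights tend to $0$. It states that the uniform measures on their Galois orbits converge weakly to the uniform measure on the unit circle. So every open set meeting the circle meets $\mathcal D$, which proves the remaining claims.
\end{proof}

\section{$q$-symmetric functions at roots of unity}

In this section $k$ is any field and $q\in k$ is a root of unity of order $L$. The \textit{growth rate} of $\Sym_q$ is
\[
\gamma(q)=\limsup_{n\to\infty}\big(\dim(\Sym_q)_n\big)^{1/n}.
\]
To bound it from below, we first find many primitive elements in $\Sym_q$. We then show that their number can be repeatedly squared or cubed by passing to subquotients.

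\subsection{Comparison with Nichols algebras}
The \textit{Nichols algebra} of an alphabet $X$ is $B(X)=T(X)/\Ker\Sigma$. It is a $q$-Hopf algebra, graded by content \cite{HS}. For graded spaces we write $R'\leq R$ if $\dim R'_n\leq\dim R_n$ for all $n$.

\begin{lemma}\label{compare}
Let $W$ be a linearly independent set of homogeneous primitive elements of a $q$-Hopf algebra $R$, regarded as an alphabet. Then $B(W)\leq R$. Moreover, a combination of words of equal length that is nonzero in $B(W)$ is nonzero in $R$.
\end{lemma}

\begin{proof}
Suppose that $u_1+\dots+u_r\in T(W)$ vanishes in $R$, where $u_j$ is a combination of words of length $j$. Applying $\bar\Delta_r$ and using (\ref{iter}) gives $\Sigma(u_r)=0$. This proves the second claim. It also shows that any set of words forming a basis of $B(W)$ is linearly independent in $R$.
\end{proof}

For homogeneous elements put $[x,u]=xu-q^{|x||u|}ux$, and write
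\[
[x_1,\dots,x_r,y]=[x_1,[x_2,\dots,[x_r,y]\dots]].
\]

\begin{lemma}\label{slope}
Let $X,Y$ be disjoint alphabets. Let $\mu:X\cup Y\to\mathbb Z$ be positive on $X$, and extend it additively to words. Let $W$ be a set of brackets $[x_1,\dots,x_r,y]$ with $r\geq0$, $x_i\in X$, $y\in Y$ and $\mu(x_1\cdots x_ry)=0$.

\textup{(1)} If $W$ is linearly independent in $R=B(X\cup Y)$, then both conclusions of Lemma \ref{compare} hold.

\textup{(2)} If the contents of these brackets are non-resonant, then $W$ is linearly independent in $R$.
\end{lemma}

\begin{proof}
(1) For $x\in X$ we have
\[
\Delta(x)(u\ot1)-q^{|x||u|}(u\ot1)\Delta(x)=[x,u]\ot1 .
\]
By induction on $r$, each $w\in W$ therefore satisfies
\[
\Delta(w)\in w\ot1+1\ot w+T(X)_+\ot T(X\cup Y),
\]
where $T(X)_+$ is the part of positive degree. Note that $\mu>0$ on $T(X)_+$. Let $\pi$ be the projection of $R$ onto its part with $\mu=0$. For $w_i\in W$ it follows that
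\[
(\pi\ot\pi)\Delta(w_1\cdots w_s)=\prod_{i=1}^s(w_i\ot1+1\ot w_i).
\]
So $(\pi\ot\pi)\Delta$ makes the subalgebra of $R$ generated by $W$ into a $q$-Hopf algebra in which the elements of $W$ are primitive. Apply Lemma \ref{compare} to it.

(2) The only word in $[x_1,\dots,x_r,y]$ that ends with a letter of $Y$ is $x_1\cdots x_ry$. So $W$ is independent in $T(X\cup Y)$, and Lemma \ref{symm} applies.
\end{proof}

Assume $L\geq3$. If $L$ has an odd prime divisor, let $p$ be one and put $r=2$. Otherwise $4\mid L$, and we put $p=2$ and $r=3$. Call a finite alphabet \textit{good} if all its degrees are congruent modulo $L$ to a single integer prime to $p$.

\begin{proposition}\label{replicate}
Suppose that $B(W)\leq\Sym_q$ for a good alphabet $W$ with at least $4u$ letters, all of degree at most $D$, where $u\geq2$ is an integer. Then $\gamma(q)\geq u^{1/D}$, and there is $C>1$ with $\dim(\Sym_q)_n\geq C^n$ for all large $n$.
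\end{proposition}

\begin{proof}
Let the degrees be congruent to $a$. Choose disjoint sets $X,Y\subseteq W$ with $2u$ letters each. Put $\mu=1$ on $X$ and $\mu=1-r$ on $Y$. Consider the $(2u)^r\geq4u^r$ brackets $[x_1,\dots,x_{r-1},y]$.

Their contents are non-resonant. Indeed, if $r=2$, then $2a^2$ is not divisible by $p$. If $r=3$, then $2a^2$ and $6a^2$ are not divisible by $4$. By Lemma \ref{slope}, the brackets form an alphabet $W'$ with $B(W')\leq B(W)$. Its degrees are at most $rD$ and are congruent to $ra$, so $W'$ is good.

After $j$ such steps we have at least $u^{r^j}$ letters of degree at most $r^jD$. Hence
\[
\sum_{n\leq r^jD}\dim(\Sym_q)_n\geq u^{r^j}.
\]
Multiplication by $h_1$ is injective, because quantum affine spaces are domains. So $\dim(\Sym_q)_n$ is nondecreasing in $n$, and both claims follow.
\end{proof}

\subsection{Primitive elements of $\Sym_q$}
Let $\Pi=\{n:M_n\in\Sym_q\}$. It contains $n$ whenever $\det G_n\neq0$. By (\ref{lowdet}), it contains $1,2,3$ when $L\geq3$. When $L=3$ we have $\theta(q)=-1$, so $\Pi$ also contains $4$.

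\begin{lemma}\label{serre}
Let $a,b\in\Pi$ and $m\geq0$. Suppose that $q^{a(ma+2b)}=1$, and that $q^{a(ja+b)}\neq1$ for $0\leq j\leq m$. Then $(m+1)a+b\in\Pi$.
\end{lemma}

\begin{proof}
Put $y_0=M_b$ and $y_{s+1}=[M_a,y_s]$. These elements lie in $\Sym_q$. Induction on $s$ gives the standard formula (see the appendix of \cite{AS})
\[
\Delta(y_s)=y_s\ot1+\sum_{j=0}^s\binom sj_{q^{a^2}}\ \prod_{i=s-j}^{s-1}\big(1-q^{a(ia+2b)}\big)\,M_a^j\ot y_{s-j}.
\]
For $s=m+1$, every term with $j\geq1$ contains the factor with $i=m$ and vanishes. So $y_{m+1}$ is primitive, and hence a multiple of $M_{(m+1)a+b}$. Setting $x_1=1$ and $x_i=0$ for $i>1$ shows that the multiple is $\prod_{j=0}^m(1-q^{a(ja+b)})\neq0$.
\end{proof}

\begin{proposition}\label{eight}
If $L\geq3$, there is a good alphabet $W$ with eight letters such that $B(W)\leq\Sym_q$.
\end{proposition}

\begin{proof}
Suppose first that $L\geq4$. Then $L-2\in\Pi$. This is clear for $L=4,5$. For $L\geq6$ it is Lemma \ref{serre} with $(a,b,m)=(1,3,L-6)$.

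Now let $a\in\Pi$ with $a\equiv\pm1\pmod L$. Choose $b\in\{2,L-2\}$ with $b\equiv2a$, and take $m=L-4$. Then $a(ma+2b)\equiv0$, while $a(ja+b)\equiv j+2\not\equiv0$ for $0\leq j\leq m$. So $\Pi$ contains $(L-3)a+b$, which is larger than $a$ and congruent to $-a$. Starting from $a=1$, we obtain infinitely many $n\in\Pi$ with $n\equiv1\pmod L$. Take eight of these $M_n$ and apply Lemma \ref{compare}.

Now let $L=3$. All congruences below are modulo $3$. We have $B(\{M_1,M_2,M_4\})\leq\Sym_q$, and we apply Lemma \ref{slope} three times. Observe that a content with degrees congruent to $1,1,2$ is non-resonant, since its sub-multisets with at least two letters have $\cro\equiv1$ or $2$.

First take $X=\{M_1,M_4\}$ and $Y=\{M_2\}$, with $\mu=1$ on $X$ and $\mu(M_2)=-2$. The brackets $[x,x',M_2]$ give four letters of degree $\equiv1$.

Next split these four letters into a set $X$ of three letters and a single letter $y$. Consider the six brackets $[x,x,x',y]$ with $x\neq x'$ in $X$. We claim that each is nonzero in $B(X\cup\{y\})$. Put $z=[x',y]$. Lemma \ref{slope} applies to the set $\{x,z\}$, with respect to the alphabets $\{x'\}$, $\{x,y\}$ and the values $\mu(x')=1$, $\mu(x)=0$, $\mu(y)=-1$. The content $\{x,x,z\}$ has degrees $\equiv1,1,2$, so $[x,x,z]\neq0$ in $B(\{x,z\})$. The claim follows. The six brackets have distinct contents, so they are independent. Lemma \ref{slope}, with $\mu=1$ on $X$ and $\mu(y)=-3$, now gives six letters of degree $\equiv1$.

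Finally split the six letters into $X$ and $Y$ of size three, with $\mu=1$ on $X$ and $\mu=-1$ on $Y$. The brackets $[x,y]$ have non-resonant contents and give nine letters of degree $\equiv2$.
\end{proof}

\subsection{Growth and relations}
\begin{theorem}\label{roots}
Let $q\in k$ be a root of unity of order $L$.

\textup{(1)} The radical $\Ker\phi$ is not finitely generated as a two-sided ideal, and $\gamma(q)<2$.

\textup{(2)} If $L\geq3$, there is $C>1$ with $\dim(\Sym_q)_n\geq C^n$ for all large $n$.

\textup{(3)} If $k$ has characteristic $0$, then $\gamma(q)=2-O(\log L/\sqrt L)$ as $L\to\infty$, with an absolute implied constant.
\end{theorem}

\begin{proof}
(1) By the $q$-binomial theorem, $h_1^L=\sum_ix_i^L$. This element is nonzero and central (compare \cite[\S6]{Rag}). Suppose that the radical were generated by elements involving only $H_1,\dots,H_m$, with $m\geq1$. Then $\Sym_q$ would be the free product of an algebra containing $h_1^L$ with the free algebra on $h_{m+1},h_{m+2},\dots$. In such a free product, $h_1^L$ does not commute with $h_{m+1}$. This is a contradiction.

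In particular the radical is nonzero. Let $H_\be$ be the lexicographically largest word in a nonzero homogeneous element of it. Then $\Sym_q$ is spanned by the $\phi(H_\al)$ for which $\al$ does not contain $\be$ as a string of consecutive parts. Encode $\des(\al)$ as a binary word. These words avoid a fixed pattern of length $e=|\be|+1$, so $\gamma(q)\leq(2^e-1)^{1/e}<2$.

(2) Combine Proposition \ref{eight} with Proposition \ref{replicate} for $u=2$.

(3) Let $L$ be large and put $m=\lceil\log_2L\rceil$. Then $L>m^2$, and the degree of $q$ over $\mathbb Q$ is at least $\sqrt{L/2}>m^4$. For $j\leq m$, none of the binomial factors defining $\kappa_j$ and $d_j$ vanishes at $q$. Also $g_j(q)\neq0$, because $\deg g_j\leq m^4$. By Theorem \ref{det}, $1,\dots,m\in\Pi$.

Let $n$ be the largest integer that is at most $\sqrt L$ and prime to $p$. Every content of total degree $n$ is non-resonant, since $2\cro\leq n(n-1)<L$. Apply Lemma \ref{slope} with $X=\{M_1,\dots,M_{m-1}\}$, $Y=\{M_m\}$, $\mu(M_j)=j$ for $j<m$, and $\mu(M_m)=m-n$. We obtain a good alphabet $W$ with $B(W)\leq\Sym_q$. Its letters all have degree $n$, and they are indexed by the compositions of $n-m$ with all parts less than $m$.

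A composition with a part at least $m$ has $m-1$ consecutive non-descents. The proportion of such compositions is at most $n2^{1-m}\leq1/2$. So $W$ has at least $2^{n-m-2}$ letters. Proposition \ref{replicate} gives
\[
\gamma(q)\geq2^{(n-m-4)/n},
\]
and (3) follows because $n\geq\sqrt L-2$.
\end{proof}

\begin{corollary}
Let $k$ be any field and $q\in k^\times$. The radical is a finitely generated ideal if and only if $q$ is not a root of unity. The algebra $\Sym_q$ has subexponential growth if and only if $q=\pm1$.
\end{corollary}

\begin{proof}
For $q=\pm1$, the dimension of $(\Sym_q)_n$ is the number of partitions of $n$ \cite{EK}. Everything else follows from Theorems \ref{structure}, \ref{finite} and \ref{roots}.
\end{proof}

\begin{remark}
The exact Hilbert series at a root of unity of order at least $3$ remains open. We also do not know whether $Z(q)$ can have more than one element.
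\end{remark}

\end{document}
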